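# The essential minimum of the Néron–Tate height on $X_0(N)$

Claude

*Autonomous unpublished manuscript*

## 1. Results

Let $X=X_0(N)$ have genus $g\ge2$. Let $\hat h$ be the Néron–Tate height on $J_0(N)$ attached to twice the theta divisor, as in [Z93]. Heights and intersection numbers are divided by the degree of the field of definition. Put
$$f(x)=\hat h(x-\infty),\qquad \operatorname{ess}(N)=\inf\{u:\ f(x)\le u\text{ for infinitely many }x\in X(\overline{\mathbb Q})\}.$$
Let $\omega_{\rm st}^2$ and $\omega_a^2$ be the stable and admissible self-intersections of the dualizing sheaf.

**Previous results.** Zhang [Z93, Theorem 5.6] showed that $\operatorname{ess}(N)$ lies between $\omega_a^2/(4g-4)$ and twice that number, up to a base point term. The known estimates all retain this factor 2.

* For squarefree $N$ prime to 6, Michel and Ullmo [MU], building on [AU], proved $\omega_{\rm st}^2\sim3g\log N$ and
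$$(\tfrac23-o(1))\log N\le\operatorname{ess}(N)\le(\tfrac43+o(1))\log N.$$
For these $N$, Jorgenson and Kramer [JK] proved that the stable Faltings height of $J_0(N)$ is asymptotic to $\frac g3\log N$.
* For $N=p^2$, Banerjee and Chaudhuri [BC] proved $\omega_{\rm st}^2\sim2g\log N$, $h_{\rm Fal}(J_0(N))\sim\frac g6\log N$, and
$$(\tfrac12-o(1))\log N\le\operatorname{ess}(N)\le(1+o(1))\log N.$$
* For $N$ prime to 6, Dolce and Mercuri [DM], extending [BMC], proved that the self-intersection on the minimal regular model over $\mathbb Z$ is asymptotic to $3g\log N$. That model is not semistable in general, so this gives no lower bound for $\operatorname{ess}(N)$. Wilms's bound for arbitrary curves [W] gives $\operatorname{ess}(N)\ge\frac18-o(1)$.

We remove the factor 2 and all restrictions on the level. Let $N_1$ be the product of the primes dividing $N$ exactly once, and put
$$\Lambda=\tfrac12\log N+\tfrac16\log N_1,\qquad \mathcal L=\log\log N.$$
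All implied constants are absolute.

**Theorem A.** For every $N$ with $g\ge2$,
$$\operatorname{ess}(N)=\Lambda+O(\mathcal L).$$

Thus $\operatorname{ess}(p^2)=\frac12\log p^2+O(\log\log p)$, and $\operatorname{ess}(N)=\frac23\log N+O(\mathcal L)$ for squarefree $N$.

**Theorem B.** For every $N$ with $g\ge2$,
$$\omega_a^2=4g\Lambda+O(g\mathcal L),\qquad \omega_{\rm st}^2=g\log(N^2N_1)+O(g\mathcal L),$$
$$h_{\rm Fal}(J_0(N))=\tfrac g6\log(NN_1)+O(g\mathcal L).$$

In particular, Zhang's lower bound is asymptotically attained by the curves $X_0(N)$.

**Method.** We compare $f$ with an explicit height $H$. A Hodge index argument in the style of Mumford and Elkies bounds the number of points where $H$ is small, and Hecke correspondences improve this bound exponentially. We can then raise the heights of all these points at negligible cost by changing the archimedean metric. The idea of varying the metric in Zhang's inequalities comes from [SUZ]. For the lower bound, Hodge–Tate theory replaces an explicit stable model.

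## 2. An explicit height

We may assume that $N$ is large. For $p\mid N$ put $\varepsilon_p=(\log p)/p+N^{-1/7}$, so that $\sum_{p\mid N}\varepsilon_p\ll\mathcal L$. At algebraic points, $\sum_v$ means the sum over places of $\mathbb Q$ of the average over conjugates.

We use two standard facts about integrable adelic $\mathbb Q$-line bundles $\bar A$ on $X$.

* **Hodge index theorem** (Faltings–Hriljac; see [YZ]). If $\deg A=0$, then $\bar A^2\le-\hat h(A)$, with equality if all curvatures vanish.
* **Zhang's inequalities** [Z95, Theorem 1.10]. If $\bar A$ is semipositive of positive degree, and its height has essential minimum $e_1$ and infimum $e_2$, then
$$e_1+e_2\le\bar A^2/\deg A\le2e_1.\tag{1}$$

At a prime $p$ we work on the Berkovich curve over $\mathbb C_p$. An annulus $r<|u|<1$ has length $\log(1/r)$. We write $\|\sigma\|^2$ for the energy of a measure of mass zero. Thus $\operatorname{Res}(\zeta,\zeta')=\|\delta_\zeta-\delta_{\zeta'}\|^2$ is the effective resistance. Let $\Sigma_p$ be the skeleton of the stable model. The image of a nonconstant analytic map from an open disc to $X$ is an open disc, and it misses $\Sigma_p$ [Be, Chapter 4].

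### The metrics

Write $N=S^2R$ with $R$ squarefree. A cyclic $N$-isogeny factors as
$$E/C\longrightarrow E\longrightarrow E'\longrightarrow E/C',$$
where $C,C'\subset E$ are cyclic of orders $S,SR$, they intersect trivially, and $E'=E/C'[R]$. Both $E$ and $E'$ carry two independent cyclic subgroups of order $S$. We uniformize $X$ by the period $z$ of $E$. The corresponding group $\Gamma\subset\mathrm{PSL}_2(\mathbb Z)$ is conjugate to $\Gamma_0(N)/\pm1$.

Let $B$ be the sum of the cusps and of the elliptic points, the latter with coefficients $\frac12$ and $\frac23$. Put
$$L=K_X+B,\qquad d=\deg L=\tfrac16[\mathrm{PSL}_2(\mathbb Z):\Gamma]\ge N/6.$$
There are $O(N^{0.6})$ cusps and $O(N^{0.1})$ elliptic points, so $d\sim2g$.

If $j=j_F$ is the invariant of any curve $F$ in the isogeny chain, then
$$L=j^*(K_{\mathbb P^1}+\tfrac23[0]+\tfrac12[1728]+[\infty]).$$
By Manin–Drinfeld, $L=d\cdot\infty$ in $\operatorname{Pic}(X)\otimes\mathbb Q$, and $f$ vanishes at the cusps.

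We describe metrics on $L$ by norms on tangent vectors $\partial$ outside $B$. The associated height is $\sum_v\log|\partial|_v$. At $p$, define
$$|\partial|_F=\frac{|\partial j|\,\max(1,|j|)^{1/6}}{|j|^{2/3}|j-1728|^{1/2}}.\tag{2}$$
This is a semipositive model metric, with curvature $c_1(F)=\frac16j^*\delta_{\rm Gauss}$. Since $dj=-(E_4^2E_6/\Delta)\,dq/q$, it equals $|\langle\mathrm{KS}(\omega^2),\partial\rangle|$. Here KS is the Kodaira–Spencer map and $\omega$ is a Néron differential of the semistable fibre of $F$.

For an isogeny $\alpha:F\to F'$ with $\alpha^*\omega'=\lambda\omega$, functoriality of KS gives
$$|\cdot|_{F'}=|\lambda^2/\deg\alpha|\;|\cdot|_F,\qquad|\deg\alpha|\le|\lambda|\le1.\tag{3}$$

Put $n=\operatorname{ord}_pN$ and $m=\lfloor n/2\rfloor$. For odd $n$, define a piecewise affine function $t=t_p$ with values in $[0,1]$ by
$$|\cdot|_{E'}=p^{1-2t}|\cdot|_E.$$
For ordinary or Tate curves, $t=1$ if $C'[p]=\mu_p$, and $t=0$ otherwise. Set $|\cdot|_p=e^{\psi_p}|\cdot|_E$, where
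$$\frac{\psi_p}{\log p}=\begin{cases}m&n\text{ even},\\(1-t)^2&n=1,\\m+\max(0,1-2t)&n\ge3\text{ odd}.\end{cases}$$
These metrics are semipositive, since the last two are
$$\max_{0\le s\le1}p^{s-s^2}|\cdot|_E^{1-s}|\cdot|_{E'}^s\qquad\text{and}\qquad p^m\max(|\cdot|_E,|\cdot|_{E'}).$$

At infinity, let $y(z)=\max_{\gamma\in\mathrm{SL}_2(\mathbb Z)}\operatorname{Im}\gamma z$. Choose $T\ge2$, put $\theta=\log^+(y/T)$, and use the norm $e^\theta|dz|/\operatorname{Im}z$. This is a continuous semipositive metric on $L$. If $dA$ is hyperbolic area, its curvature is $dA/2\pi$ with the mass in $y>T$ moved to the horocycles $y=T$. **All estimates will be uniform in $T$.**

Call the resulting adelic bundle $\bar L$ and its height $h$. For noncuspidal $x$, let $H(x)$ be the height with $\theta$ omitted. Then $h(x)=H(x)$ for $T$ large in terms of $x$, and
$$H(x)=2h_{\rm Fal}(E)+\sum_p\psi_p(x)+\text{an absolute constant}.\tag{4}$$
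In particular $H\ge-O(1)$.

**Lemma 1.** $\bar L^2/(2d)=\Lambda+O(\mathcal L)$.

*Proof.* Without the $\psi_p$, the bundle is pulled back from the $j$-line and has self-intersection $O(d)$. Each $\psi_p$ adds $2\int\psi_p\,c_1(E)$ minus its Dirichlet energy. For even $n$ this is $2dm\log p$.

For odd $n$, the measure $c_1(E)$ has masses $dp/(p+1)$ and $d/(p+1)$ on $t=0$ and $t=1$. For $c_1(E')$ the masses are interchanged. So $t\log p$ is harmonic where $0<t<1$, with flux $\kappa=\frac d2\frac{p-1}{p+1}$ through each level. The energy of $\Psi(t)\log p$ is therefore $\kappa\log p\int_0^1\Psi'^2$.

This integral is $4/3$ for $n=1$ and $2$ for $n\ge3$. The contributions to $\bar L^2/(2d)$ are $\frac23\log p$ and $\frac n2\log p$ respectively, up to $O((\log p)/p)$. ∎

### Comparison with the Néron–Tate height

Let $\mu_v=c_1(\bar L)_v/d$. Let $G_v$ be the symmetric Green function with $dd^cG_v(x,\cdot)=\mu_v-\delta_x$ and $\int G_v(x,\cdot)\,d\mu_v=0$. For $x\notin B$ and a local parameter $\tau$ at $x$, put
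$$\rho_v(x)=\lim_{x'\to x}\bigl(G_v(x,x')+\log|\tau(x')|\bigr)+\log|\partial_\tau|_v.$$
For distinct $x_1,\dots,x_k\notin B$, put
$$Q_v=\sum_{i\ne j}G_v(x_i,x_j)+\sum_i\rho_v(x_i).$$

The adelic divisor $\bar x=(x,G_v(x,\cdot))$ satisfies $\bar x\cdot\bar L=h(x)$ and $\bar x^2=\sum_v\rho_v(x)-h(x)$. Moreover $\bar x-\bar L/d$ has zero curvature. The Hodge index theorem gives
$$\hat h\Bigl(\sum_i(x_i-\infty)\Bigr)=\Bigl(1+\frac{2k}d\Bigr)\sum_ih(x_i)-\frac{k^2\bar L^2}{d^2}-\sum_vQ_v.\tag{5}$$

Let $\bar K$ be $K_X$ with the norms $\|d\tau\|(x)=\lim_{x'\to x}|\tau(x')|e^{G_v(x,x')}$. Define
$$\bar B=\bar L-\bar K,\qquad\bar M=\bar K+\frac2d\bar L-\frac{\bar L^2}{d^2},$$
where subtracting a constant means rescaling the archimedean metric. Then $\bar B$ is the divisor $B$ with Green functions $\rho_v$. Since $\bar x^2=-h_{\bar K}(x)$ for every $x$, the height of $\bar M$ is $f$.

Let $\mu_v^{\rm ad}$ be Zhang's admissible probability measure, which is the Arakelov measure at infinity and is supported on $\Sigma_p$ at $p$. The function $G_v$ is the admissible Green function plus $\alpha(x)+\alpha(x')$, where $dd^c\alpha=\mu_v-\mu_v^{\rm ad}$. Hence
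$$c_1(\bar M)_v=(2g-2)\mu_v^{\rm ad}-2dd^c\alpha+2\mu_v=2g\mu_v^{\rm ad}.$$
So $\bar M$ is semipositive, and (1) gives
$$0\le\bar M^2/(4g)\le\operatorname{ess}(N).\tag{6}$$

## 3. The archimedean place

**Lemma 2.** We have $Q_\infty\ge-O(k)-2k^2/d$ and $\int\rho_\infty\,d\mu_\infty^{\rm ad}\le O(1)$.

*Proof.* Let $K_s$ be the heat kernel of $\Gamma\backslash\mathbb H$, whose area is $V=2\pi d$. Applying $dd^c$ and integrating against $\mu_\infty$ shows that
$$G_\infty(z,z')=2\pi\int_0^\infty\Bigl(K_s(z,z')-\frac1V\Bigr)ds+\frac{\theta(z)+\theta(z')}d-\frac3{\pi Td}.$$
Split the integral at $s=1$. The first part is
$$\sum_{\gamma\in\Gamma}\mathsf k(\operatorname{dist}(z,\gamma z'))-1/d.$$
Here $\mathsf k>0$ is independent of $N$, has Gaussian decay, and satisfies $\mathsf k(r)=-\log r+c_0+o(1)$ at zero.

The second part is a positive semidefinite kernel. By Selberg's bound $\lambda_1\ge3/16$, its diagonal is $O(K_1(z,z))$. Discarding nonnegative terms gives $Q_\infty\ge c_0k-2k^2/d$.

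For the second assertion, conjugate $\Gamma$ in $\mathrm{PSL}_2(\mathbb Z)$ so that $z$ lies in the standard fundamental domain. Let $w$ be the width of $\infty$ for the conjugated group, and put $Y=y/w$. Let $\delta(z)$ be the distance to the elliptic points of $\mathrm{PSL}_2(\mathbb Z)$.

There are $O(1+Y)$ elements of $\Gamma$ moving $z$ by at most 1. Indeed, for $y\le2$ this holds for the full modular group, and for $y>2$ only translations occur. Covering a ball by balls of radius $\frac12$ shows that $O(e^r(1+Y))$ elements move $z$ by at most $r$. The same two cases give
$$\sum_{\gamma\ne1}\log^+\frac1{\operatorname{dist}(z,\gamma z)}\ll1+Y+\log^+\frac1{\delta(z)}.$$
Consequently
$$\rho_\infty\le O\bigl(1+Y+\theta+\log^+(1/\delta)\bigr).\tag{7}$$

Now $g\mu_\infty^{\rm ad}=b\,dA$, where $b=\sum y^2|f_i|^2$ for an orthonormal basis of weight two cusp forms. Equivalently, $b(z)$ is the maximum of $y^2|f_0(z)|^2$ over forms $f_0$ of norm one. The mean value inequality on a ball of radius $\frac12$ gives $b\ll1$ where $Y\le1$.

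The region $Y>1$ is a union of embedded punctured discs. The maximum principle for $\sum|f_i(z)e^{-2\pi iz/w}|^2$ gives $b\ll Y^2e^{-4\pi Y}$ there. Thus the right side of (7) has integral $O(d)$ against $b\,dA$. ∎

## 4. Lower bounds at the finite places

### Ordinary points

Let $p\mid N$. Call the preimages of the Gauss point of the $j$-line *ordinary points*. They are the same for every $F$ in the chain.

**Lemma 3.** Every ordinary point $\eta$ satisfies $\|\delta_\eta-\mu_p\|^2\ll N^{-1/3}$.

*Proof.* By [KM, §13.4], the special fibre of $X_0(N)$ over $\mathbb Z_p$ has $n+1$ geometrically irreducible components. On the component of type $i$, the connected part of the cyclic subgroup generically has order $p^i$. Type 0 has multiplicity one. Hence there is one ordinary point $o$ of type 0, and Galois acts transitively on the ordinary points of each type.

The preimage of $|j|>1$ is a disjoint union of discs, one for each cusp. Every ordinary point bounds such a disc. So there are $O(N^{0.6})$ ordinary points.

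Let $F_i$ be the curve at degree $p^i$ from the start of the chain, and put $P_i=c_1(F_i)/d$. By (3), the logarithm of the ratio of $|\cdot|_p$ to $|\cdot|_{F_i}$ is $O(\log N)$. Therefore
$$\|P_i-\mu_p\|^2\ll(\log N)/d.$$
At points of positive type, $j_{F_1}$ reduces to $j_{F_0}^p$, so $P_1=pP_0$ there. It follows that $\delta_o=(pP_0-P_1)/(p-1)$. Thus $\|\delta_o-\mu_p\|^2$ and $\|P_i-\delta_o\|^2$ are also $O((\log N)/d)$.

Type $i$ means that the $p$-isogenies leaving $F_i$ along the chain have étale kernels. So $P_i$ gives type $i$ mass at least $\frac{p-1}{p+1}\ge\frac13$. Suppose that there are $k$ points of this type and that $\eta$ is one of them. The Green kernel grounded at $o$ is nonnegative, with diagonal $\operatorname{Res}(\cdot,o)$. Keeping only diagonal terms and using Galois symmetry gives
$$\|P_i-\delta_o\|^2\ge\operatorname{Res}(\eta,o)/(9k).$$
Hence $\operatorname{Res}(\eta,o)\ll N^{-0.4}\log N$, and the triangle inequality finishes the proof. ∎

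Suppose that $n=1$ and $p\ge5$. By [DR], $\Sigma_p$ has two vertices $o,o'$, the ordinary points, joined by one edge for each supersingular point. An edge has length $\nu\log p$ with $\nu\in\{1,2,3\}$, and $t$ runs affinely from 0 to 1 along it. Edges with $\nu>1$ come from elliptic points of $X_0(N/p)$, so there are $O(N^{0.1})$ of them.

For $\zeta$ on an edge, the potential of $\delta_\zeta-(1-t)\delta_o-t\delta_{o'}$ is a tent function of energy $\nu t(1-t)\log p$. Lemma 3 therefore gives
$$\|\delta_\zeta-\mu_p\|^2=\nu t(1-t)\log p+O(N^{-1/7}).\tag{8}$$

### Large discs

Put $c=2/(p-1)$. If $\tau$ identifies an open disc $D\ni x$ with the open unit disc, call $|\partial_\tau|_p(x)$ the *radius of $D$ at $x$*.

**Lemma 4.** Every $x\in X(\mathbb C_p)\setminus B$ lies in an open disc $D_x$ with $\mu_p(D_x)=0$ and radius
$$r_x\ge\begin{cases}1&n=0,\\p^{-t(1-t)}&n=1,\\p^{-c}&n\ge2.\end{cases}$$

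*Proof.* It suffices to map the open unit disc to $X$, sending 0 to $x$, with derivative of the stated norm. We arrange that $j_E$ stays in one residue class and that $\psi_p$ is constant. The image then has measure zero, and the Schwarz lemma bounds its radius from below.

*Deformations.* Every elliptic curve $F/\mathbb C_p$ is the fibre at 0 of a family $F_w$, $|w|<1$, with $|\partial_w|_F=1$. Take the universal deformation of its reduction, recentred at $F$, or the Tate curve with parameter $q(1+w)$. The prime-to-$p$ torsion is constant in this family.

The $p^m$-torsion is constant on $|w|<p^{-m-c}$. For Tate curves this follows from the binomial series. For good reduction, extend a $p^m$-torsion point to a section $P(w)$ over $\mathcal O_{\mathbb C_p}[[w]]$. The section $[p^m]P(w)$ lies in the formal group, with parameter of size at most $|w|$. On the stated disc,
$$P(w)-\exp\bigl(p^{-m}\log([p^m]P(w))\bigr)$$
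is therefore an analytic torsion section through the given point. Applying this to $E$ proves the lemma for even $n$, using the whole disc when $n=0$.

*Odd $n$.* Lift the $p$-isogeny in $E\to E'$ to the fine modular curve $Z$ of level $\Gamma_0(p)\cap\Gamma(N')$. Here $N'\ge3$ is prime to $p$ and divisible by $N/p^n$. Remove from $Z$ its Deligne–Rapoport skeleton and the rays to the cusps. Our point lies in one of the remaining open discs. Call it $D'$, with coordinate $\tau$ vanishing at the point.

On $D'$ the function $t$ is constant, and
$$|\partial_\tau|_E=p^{t-1},\qquad|\partial_\tau|_{E'}=p^{-t}.\tag{9}$$
The two formulas are equivalent. Over the smooth locus of the component $t=1$, the projection to $X(N')$ given by $E$ is étale, which proves the first. The component $t=0$ is symmetric. On a supersingular annulus with coordinate $u$, we have $|\partial_\tau|=|u\partial_u|$. The function $\log|u\partial_u|_E$ is harmonic there, so interpolation between the two ends proves (9).

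For $n=1$, the map $D'\to X$ has derivative of norm $p^{t-1+(1-t)^2}=p^{-t(1-t)}$, as required.

For $n\ge3$, put $A=\max(p^{t-1},p^{-t})\ge p^{-1/2}$. Let $w(\tau)=\sum_{k\ge1}a_k\tau^k$ be the deformation parameter of $E$ or of $E'$ on $D'$. By (9), $|ka_k|\le A$. Hence $|w(\tau)|\le A|\tau|$ for $|\tau|\le p^{-c}$.

On $|\tau|<p^{-m-c}/A$, both $E[p^m]$ and $E'[p^m]$ are thus constant, so the whole isogeny chain extends over this disc. After rescaling to the unit disc, the derivative has norm $p^mA\cdot p^{-m-c}/A=p^{-c}$. ∎

**Lemma 5.** For $p\nmid N$ we have $Q_p\ge0$. For $p\mid N$ we have $Q_p\ge-2k\log p$ and $\rho_p\ge-O(\varepsilon_p)$.

*Proof.* Let $\zeta_x$ be the boundary point of $D_x$, and let $\tau$ be a coordinate on $D_x$ vanishing at $x$. Since $\mu_p(D_x)=0$, the function $G_p(x,\cdot)-G_p(\zeta_x,\cdot)$ equals $-\log|\tau|$ on $D_x$ and zero elsewhere. Hence
$$G_p(x,x')\ge G_p(\zeta_x,\zeta_{x'}),\qquad\rho_p(x)=\log r_x+\|\delta_{\zeta_x}-\mu_p\|^2.\tag{10}$$
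It follows that
$$Q_p\ge\sum_i\log r_{x_i}+\Bigl\|\sum_i(\delta_{\zeta_{x_i}}-\mu_p)\Bigr\|^2.$$
Lemma 4 now gives every assertion, except the bound on $\rho_p$ when $n=1$, $p\ge5$ and $0<t<1$. In that case $\zeta_x$ lies on an edge of $\Sigma_p$, and we combine (10) with (8). ∎

Take $k=1$ and $T$ large in (5). Lemmas 1, 2 and 5 give
$$f(x)\le(1+2/d)H(x)+O(\mathcal L)\qquad(x\notin B).\tag{11}$$

## 5. The upper bound in Theorem A

Let $\mathcal N(u)$ be the number of noncuspidal $x\in X(\overline{\mathbb Q})$ with $H(x)\le u$. By Lemma 1, we can choose $u_0=\Lambda-O(\mathcal L)$ such that $u_0\le\Lambda$ and $u_0\le\bar L^2/(2d)-2$ for all $T$.

**Proposition 6.** For $u\le u_0$, we have $\mathcal N(u)\ll d(\log N)^2e^{u-u_0}$.

*Proof.* Take $k$ distinct points outside $B$ with $H\le u_0$, and take $T$ large. By (5) and Lemmas 2 and 5,
$$0\le O(k\log N)-4k^2/d+2k^2/d.$$
Adding the elliptic points, we obtain $\mathcal N(u_0)\ll d\log N$.

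Let $\ell\nmid N$ be prime, and let $x'$ occur in the Hecke divisor $T_\ell x$. By (3), the functions $\psi_p$ agree at $x$ and $x'$. An $\ell$-isogeny changes the Faltings height by at most $\frac12\log\ell$. Thus (4) gives
$$H(x')\le H(x)+\log\ell.\tag{12}$$

We can assign to each $x$ at least $(\ell-1)/3$ such neighbours, with disjoint sets for distinct $x$. A non-CM component of the Hecke graph is an $(\ell+1)$-regular tree. There we choose a root and use children.

For CM curves, use the isogenies that multiply the conductor of the endomorphism ring by $\ell$. There are at least $\ell-1$ of these, and each target has exactly one $\ell$-isogeny that lowers the conductor [Ko, Proposition 23]. So the target point determines $x$, and it determines the kernel up to $\operatorname{Aut}(E)/\pm1$, a group of order at most 3.

Therefore
$$\mathcal N(u+\log\ell)\ge\tfrac13(\ell-1)\,\mathcal N(u).$$
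Put $W=e^{u_0-u}$. If $W$ exceeds a sufficiently large multiple of $\log N$, Chebyshev's estimates provide a prime $\ell\nmid N$ in $(W/2,W]$. Then $\mathcal N(u)\ll\mathcal N(u_0)/W$. Otherwise, $\mathcal N(u)\le\mathcal N(u_0)$ suffices. ∎

Put $a=u_0-3\mathcal L$, and let $\mathcal S$ be the finite Galois-stable set of noncuspidal points with $H<a$. Since $H\ge-O(1)$, summing over $O(\log N)$ unit intervals gives
$$\sum_{x\in\mathcal S}e^{a-H(x)}\ll d.\tag{13}$$

For a cusp $\mathfrak c$ of width $w_{\mathfrak c}$, put
$$A_{\mathfrak c}=2\pi\exp\Bigl(a-\sum_p\psi_p(\mathfrak c)\Bigr).$$
Cusps counted with their widths correspond to the $6d$ level structures on the Tate curve. Among these, the events $t_p=1$ for $p\mid R$ are independent, with probabilities $1/(p+1)$. So $e^{-\psi_p}$ has mean $2p^{-m}/(p+1)$ for $p\mid R$. Since $e^a\le SR^{2/3}$,
$$\sum_{\mathfrak c}w_{\mathfrak c}A_{\mathfrak c}\le12\pi d\prod_{p\mid R}\frac{2p^{2/3}}{p+1}\ll d.\tag{14}$$

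Let $\Phi(r)=2\log\cosh(r/2)$. Define $\varphi$ on $\mathbb H$ as the maximum of zero and all the following functions:

* $a-H(x)-\Phi(\operatorname{dist}(z,z'))$, for $z'$ lying over a point $x\in\mathcal S$;
* $\log(A_{\mathfrak c}\operatorname{Im}\gamma z)$, for $\gamma\in\mathrm{SL}_2(\mathbb Z)$ with $\gamma^{-1}\infty$ lying over $\mathfrak c$.

This maximum is locally finite, and it is invariant under $\Gamma$ and complex conjugation. Each listed function has hyperbolic Laplacian $-1$, so $\Delta\varphi\ge-1$. Near $\mathfrak c$ we have $\varphi=\log(A_{\mathfrak c}y)$.

Thus $e^\varphi|dz|/\operatorname{Im}z$ defines a continuous semipositive metric on $L$. Let $\bar L_\varphi$ be $\bar L$ with this archimedean metric, and let $h_\varphi$ be its height.

At noncuspidal points, $h_\varphi\ge\max(H,a)$ by construction. At a cusp, the vector $q\partial_q$ has norm $A_{\mathfrak c}/2\pi$ at infinity and $e^{\psi_p(\mathfrak c)}$ at $p$, so $h_\varphi(\mathfrak c)=a$. Hence
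$$\inf h_\varphi\ge a.\tag{15}$$

The ball $\{\Phi<s\}$ has area $4\pi(e^s-1)$, and $\int_0^\infty\log^+(Ay)\,dy/y^2=A$. Unfolding and using (13) and (14), we get
$$\int_{\Gamma\backslash\mathbb H}\varphi\,dA\le4\pi\sum_{x\in\mathcal S}e^{a-H(x)}+\sum_{\mathfrak c}w_{\mathfrak c}A_{\mathfrak c}\ll d.$$
Choose $T$ so large that $\varphi=\log(A_{\mathfrak c}y)$ on $y\ge T$ at every cusp. Moving mass down to $y=T$ then decreases the integral of $\varphi$. Since Dirichlet energy is nonnegative,
$$\bar L_\varphi^2\le\bar L^2+2\int(\varphi-\theta)\,c_1(\bar L)_\infty\le\bar L^2+O(d).$$

By (1), (15) and Lemma 1, the essential minimum of $h_\varphi$ is at most
$$\bar L^2/d+O(1)-a=\Lambda+O(\mathcal L).$$
Since $H\le h_\varphi$, inequality (11) gives
$$\operatorname{ess}(N)\le\Lambda+O(\mathcal L).\tag{16}$$

## 6. Upper bounds at the finite places

The next lemma shows that the discs of Lemma 4 are nearly maximal. We use three results from $p$-adic Hodge theory.

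**(a)** For a family $F$ of elliptic curves over a smooth affinoid curve, the Hodge–Tate sequence
$$0\to\omega_F^{-1}\otimes\hat{\mathcal O}(1)\to T_pF\otimes\hat{\mathcal O}\xrightarrow{\rm HT}\omega_F\otimes\hat{\mathcal O}\to0$$
has extension class $\pm\mathrm{KS}$. Here $H^1_{\text{proét}}(\hat{\mathcal O}(1))$ is identified with the space of differentials so that the Kummer class of $u$ corresponds to $du/u$. See [Fa, Theorem 5] and [Pa, §4.2] for the universal family. The general case follows by pullback after adding level structure.

**(b)** For good reduction over a complete algebraically closed extension of $\mathbb Q_p$, the image of $T_pF$ under HT is integral and contains an element of norm at least $p^{-c}$ [Fg, Théorème II.1.1].

**(c)** Let $\operatorname{Spf}\mathcal A$ be an affine open of the formal torus over $\mathcal O_{\mathbb C_p}$, with coordinate $u$. On its generic fibre, $H^1_{\text{proét}}(\hat{\mathcal O}^+(1))$ maps into $\mathcal A\,du/u$. Indeed, the cover $u^{1/p^\infty}$ shows that this group is almost isomorphic to the sum of $\mathcal A\,du/u$ and a module killed by $p$ [Sc, Lemmas 5.5 and 5.6].

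**Lemma 7.** Suppose $m>c$ and $F\in\{E,E'\}$. Let $U=\{|u|=1\}$ be a circle in $X$ on which $|j_F|\le1$ and $j_F\ne0,1728$. Then $|u\partial_u|_F\le p^{2c-m}$ on $U$.

*Proof.* Choose a family over $U$ with invariant $j_F$. Its automorphisms are $\pm1$, so its two independent cyclic subgroups of order $p^m$ are defined over $U$. Units on $U$ have constant absolute value. We may therefore scale a differential $\omega$ to be a Néron differential on every fibre. For the same reason, $|u\partial_u|_F$ is constant.

Let $\tilde U$ parametrize bases $(P,Q)$ of $T_pF$ with a fixed Weil pairing which generate the two subgroups modulo $p^m$. It is a torsor under the group of matrices in $\mathrm{SL}_2(\mathbb Z_p)$ that are diagonal modulo $p^m$.

Write $\mathrm{HT}(P)=a\omega$ and $\mathrm{HT}(Q)=b\omega$. By (b), $|a|,|b|\le1$. By symmetry we may assume $|a|\ge p^{-c}$ at a point above the Gauss point of $U$. Since $m>c$, the open set $|a|\ge p^{-c}$ is invariant under the group. So, after removing finitely many residue classes from $U$, this inequality holds everywhere.

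The section $P/a$ lifts $\omega$. If $\gamma P=\alpha P+\beta Q$, then
$$\gamma(P/a)-P/a=\frac\beta{a\,\gamma(a)}\,(aQ-bP).$$
The Weil pairing identifies $aQ-bP$ with $\omega^{-1}$ times a generator of $\mathbb Z_p(1)$. Since $p^m\mid\beta$, the extension is represented by a cocycle bounded by $p^{2c-m}$. By (a) and (c), the coefficient of $du/u$ in $\mathrm{KS}(\omega^2)$ satisfies the same bound. ∎

**Proposition 8.** Let $p\mid N$, and suppose $n\ge2$ or $p\le3$. For every $\zeta\in\Sigma_p$,
$$\|\delta_\zeta-\mu_p\|^2\ll\varepsilon_p,\qquad\rho_p(\zeta)\le O(\varepsilon_p).$$

*Proof.* By continuity we may assume that $\zeta$ has type 2. All but finitely many residue discs at $\zeta$ have measure zero and a common constant radius $r(\zeta)$. As in (10),
$$\rho_p(\zeta)=\log r(\zeta)+\|\delta_\zeta-\mu_p\|^2.\tag{17}$$
For $x$ in such a disc, $D_x$ misses $\Sigma_p$ and so lies in that disc. Hence $r(\zeta)\ge r_x$. Also $|j_F(\zeta)|\le1$, because the preimage of $|j|>1$ is a union of discs.

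For the point of the $j$-line given by a disc of radius $\varrho$ in $|j|\le1$, put
$$r_0=\varrho\,|j|^{-2/3}|j-1728|^{-1/2}.$$
By (2) and the Schwarz lemma, the radius of a general residue disc at $\zeta$, measured with $|\cdot|_F$, is at most $r_0(j_F(\zeta))$.

Along a segment towards the Gauss point, $\log r_0$ increases with slope at least $\frac13$ in $\log\varrho$ as long as $\varrho<|1728|$. This is because such a disc contains at most one of $0$ and $1728$. Everywhere, $r_0\le|1728|^{-1/6}$.

If $p\le3$ and $m\le2$, these facts bound $r(\zeta)$ above and $r_0(j_E(\zeta))$ below by positive constants. The segment from $j_E(\zeta)$ to the Gauss point then has bounded length, and so does any lift. Lemma 3 and (17) settle this case.

Otherwise $m>c$. Choose $F\in\{E,E'\}$ with $|\cdot|_p=p^m|\cdot|_F$ at $\zeta$. Lemma 7, applied to circles approaching the boundary of a general residue disc, gives $r(\zeta)\le p^{2c}$. Lemma 4 gives $r_0(j_F(\zeta))\ge p^{-m-c}$.

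Lift the segment from $j_F(\zeta)$ to the Gauss point to a path from $\zeta$ to an ordinary point $\eta$. Let $j_0$ be a centre of the disc $j_F(\zeta)$. Apart from finitely many points, the path runs along skeleta of annuli on which $j_F-j_0$ has a dominant term of some degree $\nu\ge1$. Length upstairs is length downstairs divided by $\nu$.

On such an annulus, $u\partial_u\log(j_F-j_0)$ has constant term $\nu$. So on all but finitely many of its circles, Lemma 7 gives
$$|\nu|\,r_0\le|u\partial_u|_F\le p^{2c-m}.$$
Thus $p^k\mid\nu$ wherever $\log_pr_0>2c-m+k-1$. Since $\log_pr_0$ starts at a value at least $-m-c$, the path has length at most
$$\log\frac1{|1728|}+3\log p\,\Bigl(3c+\sum_{k\ge1}p^{-k}\Bigr)\ll\frac{\log p}p.$$
This bounds $\operatorname{Res}(\zeta,\eta)$. Lemma 3 and (17) finish the proof. ∎

**Corollary 9.** $\sum_v\int\rho_v\,d\mu_v^{\rm ad}\le O(\mathcal L)$.

*Proof.* If $p\nmid N$, then $\Sigma_p$ is one point $\zeta$, with $\mu_p=\delta_\zeta$ and $r(\zeta)\le r_0=1$. The contribution is at most zero.

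Suppose $n=1$ and $p\ge5$. The supersingular annuli of $X$ are quotients $u\mapsto u^\nu$ of those of $Z$, with $p\nmid\nu$. So (9) gives $r(\zeta)=p^{-t(1-t)}$. By (8) and (17),
$$\rho_p=(\nu-1)t(1-t)\log p+O(N^{-1/7})\quad\text{on }\Sigma_p.$$
The measure $\mu_p^{\rm ad}$ is uniform on each edge and gives each edge mass at most $1/g$. A vertex of genus $g_0$ has mass $g_0/g$ [Z93, §3]. Only $O(N^{0.1})$ edges have $\nu>1$, so the integral is $O(\varepsilon_p)$.

Lemma 2 and Proposition 8 cover the remaining places. ∎

## 7. Completion of the proofs

**Heights of elliptic points.** Let $x_0$ be elliptic. Choose a prime $\ell\nmid N$ with $5\le\ell\ll\log N$, and a neighbour $x$ of $x_0$ of conductor $\ell$. Then
$$T_\ell x=x_0+x_1+\dots+x_\ell,$$
where $x_1,\dots,x_\ell$ have conductor $\ell^2$. By (4), (11) and (12), $f=O(\log N)$ at $x,x_1,\dots,x_\ell$.

The operator $T_\ell$ has norm at most $\ell+1$ for $\hat h^{1/2}$, and cuspidal divisors of degree zero are torsion. Hence
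$$f(x_0)\ll(\log N)^3.\tag{18}$$

**Proof of Theorem A.** Extend $f$ linearly to divisors. By (18) and Corollary 9,
$$\bar B\cdot\bar M=f(B)+2g\sum_v\int\rho_v\,d\mu_v^{\rm ad}\le O(g\mathcal L).$$
Put
$$\bar L'=\bar M+\bar B=(1+2/d)\bar L-\bar L^2/d^2.$$
It has degree $d+2$ and self-intersection $(1+2/d)\bar L^2$. With $\lambda=(d+2)/(2g)$, the Hodge index theorem gives $(\bar L'-\lambda\bar M)^2\le0$. Since $\bar M^2\ge0$,
$$\bar L'^2\le(2\lambda-\lambda^2)\bar M^2+2\lambda\,\bar B\cdot\bar M\le\bar M^2+O(g\mathcal L).$$
Now $d/(2g)=1+O(N^{-0.4})$. Lemma 1, (6) and (16) yield
$$\Lambda-O(\mathcal L)\le\frac{\bar M^2}{4g}\le\operatorname{ess}(N)\le\Lambda+O(\mathcal L).\tag{19}$$
This proves Theorem A. ∎

**Proof of Theorem B.** In terms of admissible metrics, $\bar M$ has the same class, curvatures and height as $\omega_a+2\infty_a-\infty_a^2$. Expanding the square gives
$$\bar M^2=\frac{g\,\omega_a^2+\hat h(K_X-(2g-2)\infty)}{g-1}.$$
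Since $K_X=L-B$, the height in the numerator is $O(N^{0.2}(\log N)^3)$ by (18). So (19) gives the formula for $\omega_a^2$.

Let $K_p$ be the canonical divisor of the stable graph $\Sigma_p$. It is effective of degree $2g-2$ and supported on the vertices. Let $l_p$ be the total length of the graph. Zhang's comparison formula [Z93, Theorem 5.5] and Noether's formula [MB] read
$$\omega_{\rm st}^2=\omega_a^2+\sum_pI_p,\qquad I_p=\iint\operatorname{Res}\;d\delta_{K_p}\,d\mu_p^{\rm ad},$$
$$12h_{\rm Fal}(J_0(N))=\omega_{\rm st}^2+\sum_pl_p+\delta_{\rm Fal}(X)+O(g).$$
By [JK, Theorem 5.6], $\delta_{\rm Fal}(X_0(N))=O(g)$.

In the situation of Proposition 8, all resistances on $\Sigma_p$ are $O(\varepsilon_p)$, so $I_p\ll g\varepsilon_p$. The resistance from the midpoint of an edge to an endpoint is at least a quarter of the edge's length. There are at most $3g-3$ edges, so also $l_p\ll g\varepsilon_p$.

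For $n=1$ and $p\ge5$, the two vertices have genus $O(g/p)$. There are therefore $g+O(g/p)$ edges, carrying admissible mass $1-O(1/p)$. Lemma 3, (8) and $\int_0^1t(1-t)\,dt=\frac16$ give
$$I_p=\tfrac g3\log p+O(g\varepsilon_p),\qquad l_p=g\log p+O(g\varepsilon_p).$$
Summing over $p\mid N$ proves the other two formulas. ∎
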